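\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[letterpaper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
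\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On maximal supersymmetry in two dimensional\\ conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a unitary vertex operator superalgebra has $N\geqslant26$ anticommuting supercharges, then it is a conformal extension of an orbifold of free bosons and fermions, in which the supercurrents are the free ones. An example of central charge $24$ shows that this fails for $N=25$. Consequently, the number of supercharges at central charge $c$ is at most the larger of $25$ and the Radon--Hurwitz number of $2c/3$.
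\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic problem of two dimensional conformal field theory is to determine which algebras of extended supersymmetry can occur. The holomorphic fields of a unitary theory are described by a unitary vertex operator superalgebra $V$. The theory has $N$ chiral supercharges if $V$ contains Hermitian fields $G^1,\dots,G^N$ of weight $\frac32$ whose modes $Q_a=G^a_{-1/2}$ satisfy
\begin{equation}
Q_aQ_b+Q_bQ_a=2\delta_{ab}L_{-1}.\label{eq:susy}
\end{equation}
We call such a family an {\it $N$--system}.

The problem is well understood when the supercurrents $G^a$ are assumed to close on a conformal superalgebra of finite rank. The finite simple conformal superalgebras were classified in \cite{FK}, and a solution of the related classification problem of Kac and van de Leur \cite{KL} appears in the recent preprint \cite{CLY}. The algebras $K_N$ with $N\geqslant5$ and $CK_6$ have no central extension, so the list used in physics ends with the non-simple large $N=4$ algebra of \cite{STV}, which is also called ``maximal''. Its automorphisms and its twisted loop algebras were determined by Chang and Pianzola \cite{CP}, following the treatment of the smaller algebras in \cite{SS} and \cite{KLP}.

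Relation (\ref{eq:susy}), however, does not imply closure, and $N=4$ is not the maximal amount of supersymmetry. Take $d$ free bosons $b_i$ and $d$ free fermions $\phi_i$, so that $c=3d/2$. For real $d\times d$ matrices $A_a$, the fields
\begin{equation}
G^a=\sum_{i,j}(A_a)_{ji}\,b_i\phi_j\label{eq:freeG}
\end{equation}
form an $N$--system exactly when $A_a^tA_b+A_b^tA_a=2\delta_{ab}$. By the Hurwitz--Radon theorem \cite{Sh}, such matrices exist if and only if $N\leqslant\rho(d)$, where
$$\rho(2^{4\alpha+\beta}m)=8\alpha+2^\beta\qquad(m\text{ odd},\ 0\leqslant\beta\leqslant3).$$
Thus $N$ is unbounded, and the natural question is whether sufficiently many supercharges force the theory to be free.

In higher dimensions this is settled by Nahm's classification \cite{Na} together with the analysis of stress tensor multiplets in \cite{CDI}: a superconformal field theory with more than $16$ Poincar\'e supercharges is free in dimension three and does not exist above it. In dimension two there are results for sigma models, where an irreducible torsion free target \cite{AF} or a non-abelian group manifold \cite{SSTV} allows at most $N=4$. Seiberg \cite{Se} suggested that the scale invariant theories with $(8,8)$ supersymmetry might all be free. To our knowledge, the literature contains no freeness theorem for general two dimensional theories, for any value of $N$.

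In this paper we prove such a theorem, with the optimal threshold. We show that {\it every $N$--system with $N\geqslant26$ is of the form (\ref{eq:freeG})}. More precisely, $V$ contains the invariants of $2c/3$ free bosons and fermions under a compact group, with the same conformal vector, and the $G^a$ are the fields (\ref{eq:freeG}) in this subalgebra (Theorem~\ref{thm:main}). We make no assumption of closure, rationality or modular invariance. We also construct a $25$--system with $c=24$ which is not of this form (Theorem~\ref{thm:25}). It follows that
$$N\leqslant\max\{25,\rho(2c/3)\},$$
and that this bound is attained for every $c$ divisible by $24$. In particular, $25$ supercharges occur at $c=24$, whereas $26$ supercharges first occur at $c=12288$. We do not classify the systems with $5\leqslant N\leqslant25$, so the $(8,8)$ question is not decided here.

The identities that we need are collected in Section~\ref{sec:setup}. In Section~\ref{sec:R} we show that a fifth supercharge rules out the weight $\frac12$ fields which are characteristic of the large $N=4$ algebra, and that it produces an $\so(N)$ current algebra. In Section~\ref{sec:LP} we use the positivity of four point functions to show that $26$ supercharges require further currents. The argument is a linear programming bound in the manner of Delsarte \cite{De} and Rains \cite{Ra}. Section~\ref{sec:free} gives a criterion for recognizing free fields from their currents. Its proof borrows from the theory of root graded Lie algebras \cite{BM}; the three families of gauge groups which appear there are familiar from the theory of bilocal fields \cite{BNRT}. The classification is completed in Section~\ref{sec:class}.

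The example with $25$ supercharges is given in Section~\ref{sec:example}. It is built from Duncan's Golay code spinor \cite{Du}. Supercurrents obtained from codes were also studied in \cite{HaM}, \cite{MS} and \cite{Sc}.\bigskip

\noindent{\bf Notation:} We follow \cite{K} for vertex algebras and conformal superalgebras. For $v$ of weight $h$ we write $Y(v,z)=\sum v_{(n)}z^{-n-1}=\sum v_nz^{-n-h}$. The vacuum is $\one$, the conformal vector is $L$, and $\partial=L_{-1}$. Two vectors {\it commute} if all their $n$-th products with $n\geqslant0$ vanish. We write $\HH$ for the quaternions and $\mathbf{i}=\sqrt{-1}\in\C$. The real Clifford algebra $\Cl_N$ has anticommuting generators $\gamma_a$ with $\gamma_a^2=1$, monomial basis $\gamma_I$ for $I\subseteq\{1,\dots,N\}$, and even part $\Cl^0_N$. We identify $\so(N)$ with the span of the $\gamma_a\gamma_b$, $a\neq b$, and write $\Lambda^m$ for its module $\Lambda^m\R^N$.

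\section{Supercurrents in a unitary vertex operator superalgebra}
\label{sec:setup}

Throughout, $V=\bigoplus_{n\in\frac12\Z_{\geqslant0}}V_n$ is a vertex operator superalgebra of central charge $c>0$ with $V_0=\C\one$ and $\dim V_n<\infty$, whose odd part is the sum of the $V_n$ with $n\notin\Z$. We assume that $V$ is {\it unitary}. This means that it has a positive definite Hermitian form with $\|\one\|=1$ and an antilinear involution $v\mapsto v^*$ such that $L^*=L$ and $(v_n)^\dag=(v^*)_{-n}$. The involution preserves the quasi-primary vectors of each weight. A vertex subalgebra generated by a $*$--stable space of quasi-primary vectors is again a unitary vertex operator superalgebra, and it is simple (see \cite[Section~3]{CGH}).

All vectors of weight $\frac12$ or $1$ are quasi-primary. Let $\ff\subseteq V_{1/2}$ and $\fk\subseteq V_1$ be the real spaces of vectors with $v^*=-v$. Let $\cG\subseteq V_{3/2}$ and $\cB\subseteq V_2$ be the real spaces of quasi-primary vectors with $v^*=v$. The form is real on each of these four spaces. For $A\in V_1$ we abbreviate $A_0v$ to $Av$. The space $\fk$ is a compact Lie algebra, and it acts on $V$ by skew-Hermitian derivations.

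For $u\in\cG$ put $Q_u=u_{-1/2}$ and $S_u=u_{1/2}=Q_u^\dag$. The operator $Q_u$ is an odd derivation of all $n$-th products, and $[S_u,\partial]=Q_u$. By skew-symmetry, there are a symmetric bilinear map $X:\cG\times\cG\to\cB$ and an alternating bilinear map $J:\cG\times\cG\to\fk$ such that
\begin{equation}
Q_uv=2X(u,v)+\partial J(u,v),\qquad S_uv=2J(u,v).\label{eq:XJ}
\end{equation}
The commutator formula and skew-symmetry give, for $u,v\in\cG$ and $A\in V_1$,
\begin{gather}
\{Q_u,Q_v\}=2X(u,v)_{-1},\quad\{S_u,S_v\}=2X(u,v)_1,\quad\{S_u,Q_v\}=2X(u,v)_0+J(u,v)_0,\label{eq:modes}\\
Q_uA=-Au+\partial S_uA.\label{eq:QA}
\end{gather}

\begin{lemma}
\label{lem:gauss}
For $u,v,w,z\in\cG$ and $A\in\fk$ we have
\begin{equation}
\la Av,u\ra=2\la A,J(u,v)\ra\label{eq:adj}
\end{equation}
and
\begin{multline}
2\la X(u,v),X(w,z)\ra+\la J(u,v),J(w,z)\ra+2\la J(w,v),J(u,z)\ra\\
=2\la X(w,u),X(z,v)\ra+\la J(w,u),J(z,v)\ra.\label{eq:gauss}
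\end{multline}
\end{lemma}
\begin{proof}
Quasi-primary vectors are orthogonal to $\partial V$. Hence
$$2\la A,J(u,v)\ra=\la Q_uA,v\ra=-\la Au,v\ra=\la Av,u\ra.$$
For $B\in\cB$, skew-symmetry gives $B_0v\equiv S_vB$ modulo $\partial V$, so $\la B_0v,z\ra=2\la B,X(v,z)\ra$. We now expand
$$\la Q_uv,Q_wz\ra+\la S_wv,S_uz\ra=\la\{S_w,Q_u\}v,z\ra$$
by means of (\ref{eq:XJ}), (\ref{eq:modes}) and $\|\partial A\|^2=2\|A\|^2$. The result is twice (\ref{eq:gauss}).
\end{proof}

\begin{definition}
An {\it $N$--system} in $V$ is a family $G^1,\dots,G^N\in\cG$ satisfying (\ref{eq:susy}).
\end{definition}

Requiring $G^a$ to be quasi-primary is no restriction, since adding a derivative does not change $Q_a$. As $B_{-1}L=\partial B$ for $B\in\cB$, relation (\ref{eq:susy}) is equivalent to $X(G^a,G^b)=\delta_{ab}L$. An orthogonal change of basis takes an $N$--system to an $N$--system. Given an $N$--system, we write
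$$S_a=S_{G^a},\qquad J_{ab}=J(G^a,G^b),\qquad\psi_{abc}=S_aJ_{bc}\in\ff,$$
and $\Gamma_{abc}=J_{ab}G^c$ for distinct $a,b,c$. Since $\|L\|^2=c/2$, identity (\ref{eq:gauss}) with $u=w=G^a$ and $v=z=G^b$ yields
\begin{equation}
\|J_{ab}\|^2=c/3\qquad(a\neq b).\label{eq:norm}
\end{equation}

\begin{lemma}
\label{lem:basic}
Every $N$--system has the following properties.
\begin{enumerate}
\item[(i)] $J_{ab}G^b=G^a$ for $a\neq b$, and both $\Gamma_{abc}$ and $\psi_{abc}$ are alternating in their indices.
\item[(ii)] $Q_aS_bA+Q_bS_aA+J(AG^a,G^b)+J(AG^b,G^a)=2\delta_{ab}A$ for $A\in\fk$.
\item[(iii)] $S_aQ_bf=\delta_{ab}f+J_{ab}f$ and $(Q_af)G^a=0$ for $f\in\ff$.
\item[(iv)] The trilinear form $\tau_a(f,f',f'')=\la(Q_af)f',f''\ra$ on $\ff$ is alternating.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $u\mapsto Q_u$ is injective, because $Q_uL=\frac12\partial u$. Hence the Jacobi identity for $S_a,Q_b,Q_c$ reads
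$$J_{ab}G^c+J_{ac}G^b=2\delta_{bc}G^a-\delta_{ab}G^c-\delta_{ac}G^b.$$
This proves the assertions on $J_{ab}G^b$ and $\Gamma$. The vector $\psi_{abc}=\frac12S_aS_bG^c$ is alternating in $b,c$, and also in $a,b$ since $\{S_a,S_b\}=2\delta_{ab}L_1$.

(ii) The $S_a$ kill $V_{1/2}$, so (\ref{eq:QA}) gives $S_aQ_bA=2J(AG^b,G^a)+Q_aS_bA$. Now apply $\{S_a,Q_b\}+\{S_b,Q_a\}=4\delta_{ab}L_0$ to $A$.

(iii) The first formula follows from (\ref{eq:modes}). By (\ref{eq:QA}), $\partial f=Q_aQ_af=-(Q_af)G^a+\partial f$.

(iv) We have $(Q_af)f'=\{Q_a,f_{(0)}\}f'=f_{(0)}Q_af'=-(Q_af')f$, and $Q_af$ acts by a skew operator.
\end{proof}

For a Euclidean space $Y$, let $\cF(Y)$ be the unitary vertex operator superalgebra generated by Hermitian bosons $b(y)$ and fermions $\phi(y)$, $y\in Y$, with
$$[b(y)_\lambda b(y')]=\lambda(y,y'),\qquad[\phi(y)_\lambda\phi(y')]=(y,y'),\qquad[b(y)_\lambda\phi(y')]=0.$$
For $A\in\mathrm{End}(Y)$ put $\Phi_A=\sum_yb(y)\phi(Ay)$. Here and below, $y$ runs over an orthonormal basis and products are normally ordered. By Wick's theorem, $\Phi_{A_1},\dots,\Phi_{A_N}$ form an $N$--system if and only if
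\begin{equation}
A_a^tA_b+A_b^tA_a=2\delta_{ab}.\label{eq:HR}
\end{equation}
We identify $A\in\so(Y)$ with the current $\frac12\sum_y\phi(Ay)\phi(y)$. Its zero mode acts as $A$ on the fermions and kills the bosons, so it takes $\Phi_B$ to $\Phi_{AB}$.

\section{The currents of five or more supercharges}
\label{sec:R}

In the next two lemmas, different letters denote different indices.

\begin{lemma}
\label{lem:four}
Let $N\geqslant4$. Then $Q_a\psi_{bcd}$ is alternating in $a,b,c,d$, the current $U_{ab}:=Q_c\psi_{cab}$ does not depend on $c$, and
\begin{equation}
[J_{ab},J_{cd}]=0,\qquad[J_{ab},J_{bc}]=2J_{ac}-U_{ac}.\label{eq:JJ}
\end{equation}
\end{lemma}
\begin{proof}
Fix four indices. For each ordering $a,b,c,d$ of them put
$$y_{abcd}=J(\Gamma_{bcd},G^a),\qquad w_{abcd}=y_{abcd}+Q_a\psi_{bcd}.$$
Both are alternating in $b,c,d$. By Lemma~\ref{lem:basic}(ii) with $A=J_{cd}$, $w_{abcd}$ is also alternating in $a,b$. Hence $w_{abcd}=\mathrm{sgn}(abcd)\,w$ for a single current $w$. Since $J_{ab}$ is a derivation,
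$$[J_{ab},J_{cd}]=y_{dabc}-y_{cabd}.$$
The alternating sum of the left hand side over all orderings is zero. Therefore $\sum\mathrm{sgn}(abcd)\,y_{abcd}=0$. By (\ref{eq:adj}) and Lemma~\ref{lem:basic}(iii), $y_{abcd}$ is orthogonal to $Q_a\psi_{bcd}$. Thus
$$\sum\|y_{abcd}\|^2=\sum\la w_{abcd},y_{abcd}\ra=\Big\la w,\sum\mathrm{sgn}(abcd)\,y_{abcd}\Big\ra=0.$$
So all the $y_{abcd}$ vanish. This proves that $[J_{ab},J_{cd}]=0$ and that $Q_a\psi_{bcd}$ is alternating.

The identity $Q_c\psi_{dab}+Q_d\psi_{cab}=0$ remains valid when $G^c,G^d$ are replaced by $(G^c\pm G^d)/\sqrt2$. This gives $Q_c\psi_{cab}=Q_d\psi_{dab}$. Finally, $[J_{ab},J_{bc}]=J_{ac}+J(\Gamma_{acb},G^b)$, and $J(\Gamma_{acb},G^b)=J_{ac}-U_{ac}$ by Lemma~\ref{lem:basic}(ii).
\end{proof}

In the large $N=4$ algebra, the $\psi_{abc}$ are non-zero multiples of the four generators of weight $\frac12$ (see the relations in \cite[Section~2]{CP}). The next lemma shows in particular that its four supercurrents are never part of a $5$--system.

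\begin{lemma}
\label{lem:five}
If $N\geqslant5$, then all $\psi_{abc}$ vanish.
\end{lemma}
\begin{proof}
Apply $S_c$ and $S_a$ to $U_{ab}=Q_c\psi_{cab}=Q_d\psi_{dab}$. We obtain
$$J_{cd}\psi_{dab}=\psi_{cab},\qquad S_aU_{ab}=J_{ac}\psi_{cab}.$$
The vector $J_{ac}\psi_{cab}$ is thus independent of $c$, and it is symmetric in $a,c$. So it depends only on $b$, and we denote it by $\chi_b$.

Label any five indices, in any order, by $1,\dots,5$, and put
$$\Theta(1,2,3,4,5)=\tau_1(\psi_{123},\psi_{345},\psi_{245})=\la U_{23}\psi_{345},\psi_{245}\ra.$$
By (\ref{eq:JJ}), $U_{23}$ acts as $2J_{23}-J_{24}J_{43}+J_{43}J_{24}$. Moreover,
$$J_{23}\psi_{345}=\psi_{245},\qquad J_{43}\psi_{345}=\chi_5=J_{42}\psi_{245},\qquad J_{43}J_{24}\psi_{345}=-\psi_{245}.$$
Hence
\begin{equation}
\Theta(1,2,3,4,5)=\|\psi_{245}\|^2-\|\chi_5\|^2=\|U_{45}-Q_4\chi_5\|^2\geqslant0,\label{eq:Theta}
\end{equation}
where the second equality uses $\|Q_af\|=\|f\|$ for $f\in\ff$ and $S_4U_{45}=\chi_5$.

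On the other hand, $Q_1\psi_{345}=Q_4\psi_{513}$ by Lemma~\ref{lem:four}. Using Lemma~\ref{lem:basic}(iv), we find
\begin{align*}
\Theta(1,2,3,4,5)&=\tau_1(\psi_{345},\psi_{245},\psi_{123})=\tau_4(\psi_{513},\psi_{245},\psi_{123})\\
&=-\tau_4(\psi_{425},\psi_{513},\psi_{213})=-\Theta(4,2,5,1,3).
\end{align*}
Both values of $\Theta$ are non-negative, so both are zero. Then $U_{45}=Q_4\chi_5$ by (\ref{eq:Theta}), and
$$\|\psi_{245}\|^2=\la S_2J_{45},\psi_{245}\ra=\la J_{45},U_{45}\ra=\la S_4J_{45},\chi_5\ra=0,$$
because $S_4J_{45}=0$ by Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{proposition}
\label{prop:spin}
Let $N\geqslant5$. Then $\gamma_a\gamma_b\mapsto J_{ab}$ embeds $\so(N)$ in $\fk$, so that $\Spin(N)$ acts on $V$ by unitary automorphisms. On the real $\so(N)$--submodule $M\subseteq\cG$ generated by the $G^a$, the action extends to an action of the algebra $\Cl_N^0$. Moreover,
\begin{equation}
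X(x,x)=L,\qquad S_xA=0,\qquad J(Ax,x)=A\label{eq:orbit}
\end{equation}
for all $A\in\so(N)$ and all $x\in\Spin(N)G^1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:five} we have $U_{ac}=0$, so (\ref{eq:JJ}) are the commutation relations of the $\gamma_a\gamma_b$. Next,
$$J_{12}J_{12}G^3=J_{12}J_{23}G^1=2J_{13}G^1-J_{23}G^2=-G^3.$$
Hence $J_{12}^2=-1$ on the span of the $G^a$. The same holds after any orthogonal change of basis, that is, for every $\Spin(N)$--conjugate of $J_{12}$. Therefore $J_{12}^2=-1$ on $M$. All weights of $M_{\C}$ thus have coordinates $\pm\frac12$. So $M_{\C}$ is a sum of spin or half-spin modules, and these are $\Cl^0_N$--modules. Relations (\ref{eq:orbit}) hold for $x=G^1$ by Lemmas~\ref{lem:five} and \ref{lem:basic}(ii), and they are preserved by $\Spin(N)$.
\end{proof}

\section{Additional currents for $26$ supercharges}
\label{sec:LP}

In this section $N=26$. Let $E=\{\pm\gamma_I\mid|I|\text{ even}\}$, a finite subgroup of $\Spin(26)$, and write $\pi(g)$ for the action of $g\in\Spin(26)$ on $V$. We put $x=hG^1$ and $y=h'G^1$, and denote by $\EE$ the average over $h,h'\in E$. Define a linear map
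$$Z:\Cl^0_{26}\to\fk,\qquad Z(g)=\EE\,J(gx,x).$$
This is an average over an orthonormal basis of $\Cl^0_{26}$ of an expression that is quadratic in $h$, so it does not depend on the basis. Left multiplication by $\sigma\in\Spin(26)$ is orthogonal, and hence
\begin{equation}
\pi(\sigma)Z(g)=Z(\sigma g\sigma^{-1}).\label{eq:equiv}
\end{equation}
By (\ref{eq:orbit}), $Z(\gamma_a\gamma_b)=J_{ab}$. For $g\in E$ set
$$\xi(g)=\EE\,\la X(x,y),\pi(g)X(x,y)\ra,\qquad\eta(g)=\EE\,\la J(x,y),\pi(g)J(x,y)\ra.$$

\begin{lemma}
\label{lem:sumrule}
We have $2\xi(1)+3\eta(1)=c$. If $|I|\equiv2\pmod4$, then $2\xi(\gamma_I)-\eta(\gamma_I)=\|Z(\gamma_I)\|^2$.
\end{lemma}
\begin{proof}
Averaging (\ref{eq:gauss}) with $(u,v,w,z)=(x,y,gx,gy)$ gives
$$2\xi(g)+\eta(g)+2\,\EE\,\la J(gx,y),J(x,gy)\ra=2\|\EE\,X(gx,x)\|^2+\|Z(g)\|^2.$$
For $g=1$ this is the first assertion, since $X(x,x)=L$. Now let $g=\gamma_I$ with $|I|\equiv2\pmod4$, so that $g^2=-1$. The substitution $x\mapsto gx$ preserves averages. It shows that $\EE\,X(gx,x)=0$ and that $\EE\,\la J(gx,y),J(x,gy)\ra=-\eta(g)$.
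\end{proof}

Define the Krawtchouk numbers by $\sum_mP_m(l)z^m=(1-z)^l(1+z)^{26-l}$, and put
$$R(l)=\sum_mr_mP_m(l):=-3300P_2(l)+25P_6(l)-P_{10}(l)+P_{18}(l)-25P_{22}(l).$$
Since $P_{26-m}(l)=(-1)^lP_m(l)$, the last column of the following table is computed from the others.
$$
\begin{array}{r|rrrrr|r}
l&P_2&P_4&P_6&P_8&P_{10}&R\\ \hline
0&325&14950&230230&1562275&5311735&560040\\
1&275&10350&123970&600875&1225785&623840\\
2&229&6854&60214&177859&81719&674440\\
3&187&4278&24794&24035&-81719&167384\\
4&149&2454&7238&-12749&-31977&-352872\\
5&115&1230&98&-10165&6137&-342272\\
6&85&470&-1658&-1805&9367&-344872\\
7&59&54&-1190&2147&969&-226216\\
8&37&-122&-266&1795&-3145&-120760\\
9&19&-146&322&43&-1479&-56864\\
10&5&-90&406&-925&1143&-6168\\
11&-5&-10&154&-605&1353&19352\\
12&-11&54&-154&275&-297&31672\\
13&-13&78&-286&715&-1287&38272
\end{array}
$$
With $\mu=352872$, we therefore have
\begin{equation}
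-\mu\leqslant R(l)\leqslant3\mu\qquad(0\leqslant l\leqslant13).\label{eq:R}
\end{equation}

\begin{proposition}
\label{prop:LP}
If $V$ has a $26$--system, then $\fk$ contains an $\so(26)$--submodule isomorphic to $\Lambda^6$ or $\Lambda^8$.
\end{proposition}
\begin{proof}
The element $-1\in E$ acts trivially on the span of $X(M,M)$ and $J(M,M)$. This span is therefore an orthogonal sum of eigenspaces for the characters of $E/\{\pm1\}$. Each character has the form $\gamma_I\mapsto(-1)^{|I\cap I'|}$ for a set $I'$. Replacing $I'$ by its complement if necessary, we may assume that $l=|I'|\leqslant13$. On the corresponding eigenspace, $\sum_{|I|=m}\pi(\gamma_I)$ acts as $P_m(l)$ for even $m$, so $\sum_Ir_{|I|}\pi(\gamma_I)$ acts as $R(l)$. By Lemma~\ref{lem:sumrule} and (\ref{eq:R}),
$$\sum_Ir_{|I|}\|Z(\gamma_I)\|^2=\sum_Ir_{|I|}\big(2\xi(\gamma_I)-\eta(\gamma_I)\big)\geqslant-2\mu\,\xi(1)-3\mu\,\eta(1)=-352872\,c.$$
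By (\ref{eq:norm}), the terms with $|I|=2$ contribute $-3300\cdot325\cdot c/3=-357500\,c$ to the left hand side. Hence some other term is positive, that is, $Z(\gamma_I)\neq0$ for some $I$ with $|I|=6$ or $|I|=18$. The modules $\Lambda^6$ and $\Lambda^{18}\cong\Lambda^8$ are irreducible, so the proposition follows from (\ref{eq:equiv}).
\end{proof}

\section{$N=4$ structures and free fields}
\label{sec:free}

An {\it $N=4$ structure} in $V$ is a triple $(L',G,T)$, where $G:\HH\to\cG$ is a non-zero $\R$--linear map and $T:\im\HH\to\fk$ is a homomorphism of Lie algebras, such that
\begin{equation}
\begin{aligned}
&T(p)G(q)=G(pq),&&X(G(q),G(q'))=\re(q\bar q')L',\\
&S_{G(q)}T(p)=0,&&J(G(q),G(q'))=T(\im(q\bar q')),
\end{aligned}\label{eq:N4}
\end{equation}
and such that $L-L'$ commutes with the subalgebra $W$ generated by $G(\HH)$. Thus $L'$ is the conformal vector of $W$. The structure is {\it full} if $L'=L$. These are the relations of the small $N=4$ algebra. By (\ref{eq:norm}), the central charge of $L'$ is $6k$, where $k$ is the level of the $\mathfrak{su}(2)$ currents $T(p)$. Unitarity forces $k$ to be a positive integer.

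We fix a unit $p_0\in\im\HH$ and put $H=-\mathbf{i}\,T(p_0)_0$. The eigenvalues of $H$ are $\pm1$ on a doublet (the two dimensional module) and $0,\pm2$ on a triplet. The following unitarity bound is well known \cite{ET}.

\begin{lemma}
\label{lem:BPS}
For any $N=4$ structure we have $L'_0\geqslant0$ and $2L'_0\geqslant H$. Furthermore:
\begin{enumerate}
\item[(i)] If $A\in V_1$ and $2L'_0A=HA$, then $S_uA=0$ for all $u\in G(\HH)$, and $Au=0$ for all $u\in G(\HH)_{\C}$ with $Hu=u$.
\item[(ii)] If $L'_0v=0$, then $v$ commutes with $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u=G(q)$ with $|q|=1$, and let $u^\pm=u\pm Hu$. By (\ref{eq:modes}) and (\ref{eq:N4}),
$$\{Q_u^\dag,Q_u\}=2L'_0,\qquad Q_{u^+}^\dag=S_{u^-},\qquad\{S_{u^-},Q_{u^+}\}=4L'_0-2H.$$
This proves the inequalities, and it shows that $Q_{u^+}A=S_{u^-}A=0$ in (i). Also $S_{u^+}A=0$, since $2L'_0-H$ acts on this vector by $-2$. Now (i) follows from (\ref{eq:QA}). In (ii) we have $L'_{-1}v=Q_u^2v=0$, and the kernel of $L'_{-1}$ is the commutant of $W$ \cite[Section~5]{FZ}.
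\end{proof}

We shall use the following observation twice. Suppose that $L$ is a sum of elements of mutually commuting subalgebras $W_i$. Then
\begin{equation}
\text{if $w_i\in W_i$ have the same positive weight and $\textstyle\sum_iw_i=0$, then every $w_i=0$.}\label{eq:indep}
\end{equation}
Indeed, each $w_i$ commutes with all the $W_j$, and hence with $L$.

\begin{lemma}
\label{lem:split}
Let $(L,G,T)$ be a full $N=4$ structure. Suppose that $T=T_1+\dots+T_r$, where the $T_i:\im\HH\to\fk$ are non-zero homomorphisms with $[T_i(p),T_j(p')]=0$ for $i\neq j$. Then $G=\sum G_i$ and $L=\sum L^i$ for mutually commuting $N=4$ structures $(L^i,G_i,T_i)$.
\end{lemma}
\begin{proof}
The $T_i$ give an action of $\SU(2)^r$ on $V$, and $H=\sum H_i$. The image of each $T_i$ is a triplet for $T$. By Lemma~\ref{lem:BPS}(i), $S_{G(q)}T_i(p)=0$, and every $u\in G(\HH)_{\C}$ with $Hu=u$ is killed by all $r$ raising operators. Such a $u$ is a sum of highest weight vectors whose weights are non-negative integers with sum $1$. Hence $G=\sum G_i$, where $G_i$ takes values in the isotypic component that is a doublet for $\SU(2)_i$ and trivial for the other factors. Thus $T_j(p)G_i(q)=\delta_{ij}G_i(pq)$.

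Let $i\neq j$, and take the components of (\ref{eq:N4}) that are doublets for both $\SU(2)_i$ and $\SU(2)_j$. The relation $X(G(1),G(1))=L$ gives $X(G_i(1),G_j(1))=0$. Applying the group, we get $X(G_i(q),G_j(q'))=0$ for all $q,q'$. The relation for $J$ shows that $\beta(q,q')=J(G_i(q),G_j(q'))$ is symmetric. Applying $\SU(2)_i$ to $\beta(1,q')=\beta(q',1)$ gives $\beta(q,q')=\beta(qq',1)$. So $\beta(qq'-q'q,1)=0$. Hence $\beta(p_0,1)=0$, and applying the group once more gives $\beta=0$.

Taking isotypic components of $S_{G(q)}T_i(p)=0$ yields $S_{G_j(q)}T_i(p)=0$. Different isotypic components are orthogonal, so the central terms vanish too. Therefore the subalgebras $W_i$ generated by the images of $G_i$ and $T_i$ commute with each other. Put $L^i=X(G_i(1),G_i(1))$. Then $L=\sum L^i$, and (\ref{eq:indep}) splits (\ref{eq:N4}) into the same relations for each $i$.
\end{proof}

We now introduce the free models. Let $r\geqslant3$ and let $\DD$ be $\R$, $\C$ or $\HH$, viewed as a subalgebra of $\HH$. Consider the skew operators on $\HH^r$ which commute with right multiplication by $\DD$, and let $\fg_{\DD}$ be their derived Lie algebra. Thus $\fg_{\DD}$ is $\so(4r)$, $\mathfrak{su}(2r)$ or $\mathfrak{sp}(r)$, respectively. Let $t_i(p)\in\fg_{\DD}$ be left multiplication by $p$ on the $i$-th coordinate, and put $t=\sum t_i$.

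For $i\neq j$, let $\fg_{ij}=\fg_{ji}\subseteq\fg_{\DD}$ consist of the operators whose only non-zero blocks are in positions $(i,j)$ and $(j,i)$. Its complexification is a sum of doublets for $t_i$ and for $t_j$, and it is trivial for the other $t_l$. We have $[\fg_{ij},\fg_{jl}]=\fg_{il}$ for distinct $i,j,l$, and the $\fg_{ij}$ generate $\fg_{\DD}$.

Let $Y$ be the Euclidean space of quaternionic $r\times k$ matrices. The algebra $\fg_{\DD}$ acts on the columns. The group $K=\mathrm{O}(k)$, $\mathrm{U}(k)$ or $\mathrm{Sp}(k)$, respectively, acts by right multiplication, and hence on both the bosons and the fermions of $\cF=\cF(Y)$. Let $\Phi_q$ correspond to left multiplication by $q\in\HH$. Then $(L,\Phi,t)$ is a full $N=4$ structure in $\cF$ of central charge $6rk$. This structure and the currents $\fg_{\DD}\subseteq\so(Y)$ lie in the fixed point subalgebra $\cF^K$.

\begin{proposition}
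\label{prop:rigid}
Let $(L,G,T)$ be a full $N=4$ structure in $V$. Suppose that $\fk$ contains a copy of $\fg_{\DD}$, with $r\geqslant3$, for which $T=t$. Then $c=6rk$ for a positive integer $k$, and the subalgebra $\cU$ generated by $\fg_{\DD}$ and $G(\HH)$ is isomorphic to $\cF^K$. The isomorphism is the identity on $\fg_{\DD}$ and takes $G(q)$ to $\Phi_q$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:split} to $t=\sum t_i$. The $t_i$ are conjugate under automorphisms of the simple Lie algebra $\fg_{\DD}$, so they have a common level $k$, and $c=6rk$. We use this $k$ to define $\cF$. The invariant forms that $\fg_{\DD}$ inherits from $V$ and from $\cF$ then coincide.

We work in the direct product $V\times\cF$ of Lie conformal superalgebras, in which $\fg_{\DD}$ is embedded diagonally. The modes of the structures $(L^s,G_s,t_s)$ act on both factors. In $\cF$, these are the $N=4$ structures of the rows of $Y$. We write $Q^s$ for any of the derivations $Q_{G_s(q)}$, and put $\partial_s=L^s_{-1}=Q_{G_s(1)}^2$. Let $\bW_{ij}\subseteq V\times\cF$ be the smallest complex subspace which contains $\fg_{ij}$ and is stable under all the $Q^s$. It is also stable under $\partial=\sum\partial_s$.\smallskip

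{\it Step 1: $\bW_{ij}$ is the graph of an isometry.} Let $A\in(\fg_{ij})_{\C}$ satisfy $H_iA=H_jA=A$. Since $\sum_sL^s_0A=A$, Lemma~\ref{lem:BPS} shows that, in either factor,
$$L^i_0A=L^j_0A=\tfrac12A,\qquad L^s_0A=0\quad(s\neq i,j),\qquad S_{G_s(q)}A=0\quad(\text{all }s).$$
By $\SU(2)^r$--symmetry, this holds for all $A\in\fg_{ij}$. In particular, $Q^s$ kills $\bW_{ij}$ for $s\neq i,j$. The inner product of two vectors of the form $Q^{s_1}\cdots Q^{s_n}A$ is computed by taking adjoints and commuting them to the right. The computation uses only (\ref{eq:modes}), (\ref{eq:N4}), the displayed relations, and the bracket and form of $\fg_{\DD}$. It therefore has the same result in both factors, which proves the claim.

In $\cF$, the product of two operators $Q^j$ takes a fermion of row $j$ to the derivative of such a fermion, and it maps $\fg_{jl}$ into $\partial_j\fg_{jl}$. Since $\bW_{jl}$ is a graph, the latter also holds in $V\times\cF$. Consequently,
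\begin{equation}
\text{$\bW_{jl}$ is generated under $\partial_j$ and the $Q^l$ by the vectors $B$ and $Q^jB$, $B\in\fg_{jl}$.}\label{eq:span}
\end{equation}

{\it Step 2: for distinct $i,j,l$, the products $a_{(n)}b$ with $a\in\bW_{ij}$, $b\in\bW_{jl}$ and $n\geqslant0$ span $\bW_{il}$.} Their span contains $\fg_{il}$ and is stable under all the $Q^s$. So it suffices to show that it lies in $\bW_{il}$. The set of $a\in\bW_{ij}$ such that $a_{(n)}\bW_{jl}\subseteq\bW_{il}$ for all $n\geqslant0$ is stable under the $Q^s$. Hence we may take $a=A\in\fg_{ij}$. The set of $b\in\bW_{jl}$ such that $A_{(n)}b\in\bW_{il}$ for all $n\geqslant0$ is stable under $\partial$ and the $Q^l$, and hence under $\partial_j=\partial-\partial_l$. It contains $\fg_{jl}$, since $A_{(0)}B=[A,B]$ and $A$ is orthogonal to $B\in\fg_{jl}$. By (\ref{eq:span}) and (\ref{eq:QA}), it remains to treat $b=Bu$ with $u\in G_j(\HH)$. We claim that $A_{(n)}(Bu)=0$ in both factors.

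For $n\geqslant2$ the weight is negative. For $n=1$ these vectors have weight $\frac12$, and they span a sum of doublets for both $t_i$ and $t_j$. By Lemma~\ref{lem:BPS}, such a module can occur only in weight at least $1$. For $n=0$ we have $ABu=BAu$, because $[A,B]\in\fg_{il}$ commutes with $u$. After complexification, each of $A,B,u$ carries one doublet index for $t_j$. By Lemma~\ref{lem:BPS}(i), the equivariant maps $B\otimes u\mapsto Bu$ and $A\otimes u\mapsto Au$ kill the highest vectors of the triplets, so each is alternating in its two doublet indices. Thus $ABu=BAu$ is alternating in three doublet indices, and it vanishes.\smallskip

{\it Step 3: closure.} If $\{i,j\}$ and $\{l,m\}$ are disjoint, then $\bW_{ij}$ commutes with $\bW_{lm}$. Indeed, the currents commute, and the derivations that generate either space kill the other. Let $\bD$ be the span of all products $a_{(n)}b$, $n\geqslant0$, with $a$ and $b$ in the same space $\bW_{ij}$. The $m$-th product with $a_{(n)}b$, for $m\geqslant0$, is a combination of commutators $[a_{(n')},b_{(m')}]$ with $n',m'\geqslant0$. By Step~2, it preserves every $\bW_{ls}$ with $\{l,s\}\neq\{i,j\}$. It also preserves $\bW_{ij}$, by the commutator formula, since $\bW_{ij}$ is spanned by products of $\bW_{il}$ and $\bW_{lj}$. Here we use $r\geqslant3$. By the same formula it preserves $\bD$. Hence
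$$\bS=\bD+\sum_{i<j}\bW_{ij}$$
is a graded Lie conformal subalgebra of $V\times\cF$. It contains $\fg_{\DD}$ and is stable under the $Q^s$. Since $Q_{G_s(q)}t_s(p)=-G_s(pq)$, it contains the pairs $(G(q),\Phi_q)$, and therefore also $(L,L)$ and $(\one,\one)$.\smallskip

{\it Step 4: the weight zero part of $\bS$ is $\C(\one,\one)$.} The functional $\varepsilon(v,f)=\la\one,v\ra-\la\one,f\ra$ vanishes on the image of each $Q^s$. So the set of $a\in\bW_{ij}$ with $\varepsilon(a_{(n)}\bW_{ij})=0$ for all $n\geqslant0$ is stable under the $Q^s$. It contains every $A\in\fg_{ij}$, by Step~1 and the formula $\la\one,A_nb\ra=-\la A_{-n}\one,b\ra$. Hence $\varepsilon(\bD)=0$, as required.\smallskip

{\it Step 5: conclusion.} Let $\widetilde{\cU}$ be the universal enveloping vertex algebra of $\bS$, with $(\one,\one)$ identified with the vacuum. Its grading is non-negative and is given by the conformal vector $(L,L)$. By Step~4, its weight zero part is one dimensional. So $\widetilde{\cU}$ has a unique simple quotient. The two projections map $\widetilde{\cU}$ onto $\cU$ and onto the subalgebra $\cU'\subseteq\cF^K$ generated by $\fg_{\DD}$ and the $\Phi_q$. Both are simple, so they are isomorphic in the manner stated.

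It remains to show that $\cU'=\cF^K$. By the first fundamental theorem of invariant theory \cite{W}, $\cF^K$ is generated by the bilinears $\sum_yu(y)v(Cy)$. Here $y$ runs over an orthonormal basis of a row $i$, $C$ is a $K$--linear map from row $i$ to a row $j$, and each of $u,v$ is one of the fields $\partial^nb$, $\partial^n\phi$. For $i\neq j$, these bilinears span the image of $\bW_{ij}$ in $\cF$. For $i=j$, let $y'$ be the copy of $y$ in another row. For large $m$, Wick's theorem gives
$$\Big(\sum_yu(y)\,\partial^m\phi(y')\Big)_{(m)}\Big(\sum_y\phi(y')v(Cy)\Big)=\pm\,m!\sum_yu(y)v(Cy).$$
Hence these bilinears also lie in $\cU'$.
\end{proof}

\section{Classification of $N$--systems for $N\geqslant26$}
\label{sec:class}

\begin{theorem}
\label{thm:main}
Let $G^1,\dots,G^N$ be an $N$--system with $N\geqslant26$ in a unitary vertex operator superalgebra $V$ of central charge $c$. Then $d=2c/3$ is an integer, and there exist
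\begin{itemize}
\item a compact group $K\subseteq\mathrm{O}(d)$, which is a product of groups $\mathrm{O}(k)$, $\mathrm{U}(k)$ and $\mathrm{Sp}(k)$,
\item real $d\times d$ matrices $A_1,\dots,A_N$ which commute with $K$ and satisfy (\ref{eq:HR}), and
\item an embedding $\cF(\R^d)^K\hookrightarrow V$ which preserves the conformal vector and takes $\Phi_{A_a}$ to $G^a$ for every $a$.
\end{itemize}
In particular, $N\leqslant\rho(2c/3)$, and $c$ is a multiple of $12288$.
\end{theorem}
\begin{proof}
Identify $\Cl^0_3$ with $\HH$ and $\so(3)$ with $\im\HH$. Let $T$ be the restriction to $\so(3)$ of the embedding $\so(N)\subseteq\fk$, and put $G(q)=qG^1\in M$. By Proposition~\ref{prop:spin}, $(L,G,T)$ is a full $N=4$ structure.

We first decompose the system. By Lemma~\ref{lem:BPS}, $\fk_{\C}$ is a sum of singlets, doublets and triplets for $T$. The singlets and triplets form a compact subalgebra of $\fk$ which contains the image of $T$. Let $\fg^\alpha$ be those of its simple ideals in which $T$ has a non-zero component $T_\alpha$. Then $\fg=\bigoplus_\alpha\fg^\alpha$ contains all the triplets of $\fk$. The triplets of $\so(N)$ generate $\so(N)$, so $\so(N)\subseteq\fg$. We write $J_{ab}=\sum_\alpha J^\alpha_{ab}$ accordingly.

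Lemma~\ref{lem:split} gives commuting $N=4$ structures $(L^\alpha,G_\alpha,T_\alpha)$. The highest vector of a triplet in $\fg^\alpha_{\C}$ has $H_\alpha$--eigenvalue $2$. By Lemma~\ref{lem:BPS}, it is killed by $L^\beta_0$ for every $\beta\neq\alpha$. The triplets generate $\fg^\alpha$, so $\fg^\alpha$ commutes with $G_\beta(\HH)$. Hence the subalgebras $\cU^\alpha$ generated by $\fg^\alpha$ and $G_\alpha(\HH)$ commute with each other. Each of them is a unitary vertex operator superalgebra with conformal vector $L^\alpha$. Put
$$G^1_\alpha=G_\alpha(1),\qquad G^a_\alpha=J^\alpha_{a1}G^1_\alpha\quad(a\geqslant2).$$
Then $G^a=\sum_\alpha G^a_\alpha$. By (\ref{eq:indep}), the $G^a_\alpha$ form an $N$--system in $\cU^\alpha$, with currents $J^\alpha_{ab}$.

Next we identify $\fg^\alpha$. Apply Proposition~\ref{prop:LP} to $G^1_\alpha,\dots,G^{26}_\alpha$. It gives an $\so(26)$--submodule $\Lambda$ of $\fk\cap\cU^\alpha$ which is isomorphic to $\Lambda^6$ or $\Lambda^8$. This module contains a triplet for $\so(3)$, and the triplet lies in $\fg\cap\cU^\alpha=\fg^\alpha$. Since $\Lambda$ is irreducible, $\Lambda\subseteq\fg^\alpha$. In particular $\dim\fg^\alpha\geqslant\binom{26}{6}$, so $\fg^\alpha$ is a classical Lie algebra.

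Let $P$ be the natural module of $\fg^\alpha_{\C}$. The eigenvalues of $H_\alpha$ on $\fg^\alpha_{\C}$ are $0$ and $\pm2$. As $\fg^\alpha_{\C}$ is $\mathfrak{sl}(P)$, $S^2P$ or $\Lambda^2P$, there are only two cases.

Case I: $\fg^\alpha_{\C}=\Lambda^2P$, and $P$ is the sum of one triplet and a trivial module for $T_\alpha$. Then $J^\alpha_{12}$ has rank $2$ on $P$. By symmetry under the Weyl group, every $\so(26)$--weight of $P$ has at most one non-zero coordinate. So every weight of $\Lambda^2P$ has at most two. This contradicts $\Lambda\subseteq\fg^\alpha$.

Case II: $P$ is a sum of doublets. Then $(\fg^\alpha,T_\alpha)\cong(\fg_{\DD},t)$ for some $\DD$ and $r$, and $r\geqslant3$ by the dimension bound. Proposition~\ref{prop:rigid} gives $\cU^\alpha\cong\cF(Y_\alpha)^{K_\alpha}$. Under this isomorphism $G^1_\alpha$ goes to $\Phi_1$, and $G^a_\alpha$ goes to $\Phi_A$ with $A=J^\alpha_{a1}\in\fg_{\DD}$ for $a\geqslant2$.

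The tensor product of the $\cU^\alpha$ is simple, so it embeds in $V$. It is isomorphic to $\cF(Y)^K$, where $Y=\bigoplus Y_\alpha$ and $K=\prod K_\alpha$, and its conformal vector is $L$. Hence $c=\frac32\dim Y$, and each $G^a$ corresponds to a vector $\Phi_{A_a}$ with $A_a$ commuting with $K$. These vectors form an $N$--system, so (\ref{eq:HR}) holds and $N\leqslant\rho(d)$. Finally, $\rho(d)\geqslant26$ if and only if $2^{13}$ divides $d$.
\end{proof}

\section{A system of $25$ supercharges}
\label{sec:example}

Let $\Gamma$ be the Niemeier lattice with root system $A_{24}$. Let $V_\Gamma^+$ be the fixed point subalgebra of the lattice vertex operator algebra under the lift of $-1$. Let $V$ be the sum of $V_\Gamma^+$ and the part of the $(-1)$--twisted module with weights in $\frac12+\Z$, as in \cite{DGH}. We use the following known facts.
\begin{itemize}
\item $V$ is a self-dual vertex operator superalgebra of central charge $24$ \cite{HM}, and it is unitary \cite{Ga}.
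\item $V_{1/2}=0$ and $\dim V_{3/2}=2^{12}$. The Lie algebra $V_1$ is $\so(25)_{\C}$ at level $2$, and its Sugawara vector is $L$ \cite{DGM}.
\end{itemize}

\begin{theorem}
\label{thm:25}
The algebra $V$ contains a $25$--system. This system does not satisfy the conclusion of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
The integrable level $2$ modules of $\so(25)$ have top spaces $\Lambda^m$ ($0\leqslant m\leqslant12$), the traceless symmetric square, the spin module and the vector-spinor module. Their conformal weights are $m(25-m)/50$, $1$, $\frac32$ and $2$, respectively. Since $V_{1/2}=0$, the space $V_{3/2}$ consists of affine primary vectors, so it is the spin module. Thus $\cG$ is the real spin module $\R^{4096}$. On it the $\gamma_a$ act by symmetric matrices, with $\gamma_{25}=\gamma_1\cdots\gamma_{24}$.

The space $V_2$ is spanned by affine primary vectors and by a quotient of $\Lambda^2\oplus(\Lambda^2\otimes\Lambda^2)$. So $\Lambda^m$ with $m\leqslant12$ can occur in $V_2$ only for $m=0,2,4,5$, and the invariants in $V_2$ are the multiples of $L$. On the other hand, $\cG\otimes\cG=\bigoplus_{m=0}^{12}\Lambda^m$, and the component $\Lambda^2$ is alternating. Since $X$ is symmetric and equivariant, there are vectors $B_I\in V_2$ such that
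$$X(u,v)=\frac{3}{2c}\la u,v\ra L+\sum_{|I|\in\{4,5\}}\la u,\gamma_Iv\ra B_I\qquad(u,v\in\cG).$$
The coefficient of $L$ is determined by $2\la L,X(u,v)\ra=\la L_0u,v\ra$.

Let $\mathcal{C}$ be the binary Golay code on $\{1,\dots,24\}$. It is doubly even and self-dual, with minimum weight $8$. The $\gamma_C$ with $C\in\mathcal{C}$ are commuting symmetric involutions. Choose a common eigenvector $s\in\cG$ with $\|s\|^2=2c/3$. If $\la s,\gamma_Is\ra\neq0$, then $\gamma_I$ commutes with every $\gamma_C$, so $I\setminus\{25\}\in\mathcal{C}$. Hence
$$\la s,\gamma_Is\ra=0\qquad\text{for }2\leqslant|I|\leqslant7.$$
Put $G^a=\gamma_as$ for $1\leqslant a\leqslant25$. Then $\la G^a,G^b\ra=\frac{2c}{3}\delta_{ab}$. If $|I|\in\{4,5\}$, then $\gamma_a\gamma_I\gamma_b$ is, up to sign, a monomial of degree between $2$ and $7$, so $\la G^a,\gamma_IG^b\ra=0$. Therefore $X(G^a,G^b)=\delta_{ab}L$.

Finally, $2c/3=16$ and $\rho(16)=9$, so (\ref{eq:HR}) has no solution with $N=25$.
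\end{proof}

\begin{corollary}
Put $\rho(x)=0$ for $x\notin\Z$. Every $N$--system of central charge $c$ satisfies
$$N\leqslant\max\{25,\rho(2c/3)\}.$$
For every positive multiple $c$ of $24$, there is a system for which equality holds.
\end{corollary}
\begin{proof}
The inequality follows from Theorem~\ref{thm:main}. The free fields attain $\rho(2c/3)$. The diagonal systems in the tensor powers of the algebra of Theorem~\ref{thm:25} attain $25$.
\end{proof}

\begin{remark}
The algebra of Theorem~\ref{thm:25} is itself constructed from $24$ free bosons, but its supercurrents are twist fields. Theorem~\ref{thm:main} shows that, however a system of $26$ or more supercurrents is constructed, its correlation functions are those of the bilinears (\ref{eq:freeG}).
\end{remark}

\end{document}
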